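# Exact crossovers and arbitrarily many windows of dynamical quantum phase transitions in a linearly ramped Haldane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fisher zeros (FZs) and dynamical quantum phase transitions (DQPTs) that follow a finite linear ramp of the Semenoff mass across the topological phase of the Haldane model. Numerical work found zero, one or two windows of critical times per sector, with crossovers fixed by two time-reversal invariant momenta (TRIM). We determine the windows exactly. The main tool is a theorem on the finite-time Landau–Zener problem: for arbitrary end points, the excitation probability decreases strictly with both the coupling and the ramp time whenever it is at least 1/2. We prove the TRIM rule in an explicit parameter range, and show that its second crossover is wrong for almost every asymmetric ramp that has one. For long symmetric ramps of amplitude $R$, the rule has the sharp threshold $64(t_2\sin\phi)^2=\pi t_1R$. Beyond this threshold the number of windows is unbounded.

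## I. Introduction

DQPTs are singularities in the real-time evolution of a many-body return amplitude [1]. They have been observed with fermions in optical lattices and with trapped ions [2,3]. They occur where the FZs of this amplitude meet the real time axis. In two dimensions the FZs generally fill areas, so the critical times form intervals, which we call *windows* [4,5]. The singularities at the edges of a window are analysed in Ref. [6].

The evolving state can also be prepared by a ramp. For spin chains this produces a critical sweep velocity [7,8] and, in some models, several critical modes [9]. Ref. [10] examines the passage from sudden to slow quenches. These studies use the infinite-sweep Landau–Zener (LZ) formula or numerical evaluation of the finite-time problem. The latter is solvable by parabolic cylinder functions [11], but its excitation probability oscillates. We know of no proof that a given mode becomes critical at only one ramp rate.

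Bhattacharya and Dutta [12] ramped the mass of the Haldane model [13] from one trivial phase to the other. As the inverse rate $\tau$ grew, they found numerically no window, then one, then two. They argued that the two crossovers always occur when the TRIM points $\Gamma$ and $\mathrm M$ become half excited, independently of the flux. We call this statement the *TRIM rule*.

Our results are as follows.

1. Each mode is half excited for at most one value of $\tau$ (Theorem 1). This holds in every linearly ramped two-band model.
2. The windows correspond one-to-one to explicit intervals of the Haldane mass (Theorem 2).
3. Under a mild condition the first crossover is at $\Gamma$. The second is given by a minimum over the whole line $\mathrm M$–$\mathrm K$ (Theorem 3).
4. The TRIM rule holds in an explicit range, but is false in general (Theorem 4).
5. For long ramps its range of validity has a sharp boundary, beyond which arbitrarily many windows occur (Theorem 5).

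The proof of Theorem 1 represents the sweep as a curve on the sphere. A related picture appears in Ref. [14]. We use the classical nesting of osculating circles [15], which Ref. [16] applied to LZ sweeps for a different purpose.

Section II describes the model and Sec. III gives the main results. Section IV treats limiting situations, Sec. V comments on experiments and Sec. VI concludes. The appendices contain the LZ estimates.

## II. Haldane model and the quenching scheme

Set $\hbar=t_1=1$. For lattice vectors $\mathbf a_{1,2}$, define

$$w=e^{-i\mathbf k\cdot\mathbf a_1}+e^{i\mathbf k\cdot\mathbf a_2}+e^{i\mathbf k\cdot(\mathbf a_1-\mathbf a_2)} .$$

We drop a multiple of the identity and rotate about $\sigma_z$. The Bloch Hamiltonian is then

$$H_{\mathbf k}=\Delta\sigma_x+(M+m)\sigma_z,\qquad \Delta^2=3+2\,\mathrm{Re}\,w,\qquad m=2t_2\sin\phi\;\mathrm{Im}\,w. \tag{1}$$

Here $M$ is the Semenoff mass and $m$ is the Haldane mass. Put $\mu=2|t_2\sin\phi|$ and $m_K=3\sqrt3\,\mu/2$. We assume $\mu>0$ until Sec. IV B.

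The three phases in $w$ sum to zero. It is classical that $w$ then fills the closed region bounded by the deltoid $2e^{i\alpha}+e^{-2i\alpha}$, and that the boundary is reached when two of the phases coincide [17]. The Brillouin zone therefore maps onto the region $|m|\le m_K$, $\Delta_-(m)\le\Delta\le\Delta_+(m)$, where

$$\begin{aligned}
\Delta_+&=1+2\cos\alpha, & |m|&=2\mu\sin\alpha\,(1-\cos\alpha), & 0&\le\alpha\le 2\pi/3,\\
\Delta_-&=2\cos\beta-1, & |m|&=2\mu\sin\beta\,(1+\cos\beta), & 0&\le\beta\le\pi/3 .
\end{aligned}\tag{2}$$

These edges are the lines $\Gamma$–$\mathrm K$ and $\mathrm M$–$\mathrm K$. The point $\Gamma$ has $(\Delta,m)=(3,0)$, the point $\mathrm M$ has $(1,0)$, and the Dirac points have $(0,\pm m_K)$. Differentiating Eq. (2) gives

$$-\frac{d\ln\Delta_+}{d|m|}=\frac{\cot(\alpha/2)}{\mu\Delta_+^2},\qquad
-\frac{d\ln\Delta_-}{d|m|}=\frac{\tan(\beta/2)}{\mu\Delta_-^2}\ge\frac{|m|}{8\mu^2\Delta_-^2}. \tag{3}$$

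The lower band is initially filled. The mass $M$ decreases at rate $1/\tau$, with $\tau>0$, from $M_i>m_K$ to $M_f<-m_K$. The total mass of a mode thus runs from $a$ to $-b$, where

$$a=M_i+m>0,\qquad b=-M_f-m>0 .$$

Let $p$ be the excitation probability at the end of the ramp, and let $e=\sqrt{\Delta^2+b^2}$. Under the final Hamiltonian the mode has return amplitude $(1-p)e^{ez}+pe^{-ez}$, with $z=it$. Its FZs are

$$z_n=\frac{1}{2e}\left[\ln\frac{p}{1-p}+i\pi(2n+1)\right]. \tag{4}$$

Real critical times $t=(n+\tfrac12)\pi/e$ therefore come exactly from the modes with $p=1/2$. A window is a connected component of the set of these times for one fixed $n\ge0$.

## III. Results and analyses

### A. A single mode

Write $p=\sin^2(D/2)$ with $0\le D\le\pi$, and set

$$\lambda=2\tau\Delta^2,\quad E_a=\sqrt{a^2+\Delta^2},\quad s_a=\arctan\frac a\Delta,\quad \omega_a=\sin s_a\cos s_a .$$

We use the same notation for $b$. Define $I$, $J$, $\nu_a$ and $\nu_b$ by

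$$I=-\Delta\,\partial_\Delta D,\quad J=-2\tau\,\partial_\tau D,\quad \partial_aD=\frac{\nu_a\Delta}{E_a^2},\quad \partial_bD=\frac{\nu_b\Delta}{E_b^2}. \tag{5}$$

**Theorem 1.** *Let $\Delta,a,b,\tau>0$ and suppose $p\ge1/2$. Then*

$$\lambda\le1,\qquad J>0,\qquad I>\omega_a+\omega_b .$$

*In particular $\partial_\tau p<0$ and $\partial_\Delta p<0$. Moreover $|\nu_a|,|\nu_b|\le1$, and $\nu_b>0$ if $b\le\Delta$.*

The proof is in Appendix A. It also shows that $D<s_a+s_b$, so $p<1/2$ when $\Delta^2\ge ab$. On the other hand $p\to1$ as $\Delta\to0$, and $D\to s_a+s_b$ as $\tau\to0$. The implicit function theorem now gives two well-defined quantities.

- There is a unique critical coupling $\Delta_*(a,b,\tau)<\sqrt{ab}$. It is analytic, and $p>1/2$ exactly when $\Delta<\Delta_*$.
- For $\Delta^2<ab$ there is a unique critical ramp time $\tau_*(\Delta,a,b)>0$. It is analytic, and $p>1/2$ exactly when $\tau<\tau_*$.

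We extend $\tau_*$ continuously by zero to $\Delta^2\ge ab$.

These conclusions are not special to the Haldane model. Take any two-band Hamiltonian that changes linearly in time between gapped end points and crosses a gap closing. Each mode is a sweep of the above type, or has $p<1/2$, or has $p=1$. A gap-closing mode has $p=1$, so DQPTs occur exactly when $\min_{\mathbf k}p\le1/2$. By Theorem 1 they then persist for all slower ramps. The critical sweep velocity, if there is one, is therefore unique.

### B. The windows

For fixed $M_i$, $M_f$ and $\tau$, regard $\Delta_*$ as a function of $m$. Equation (5) gives

$$\frac{d\ln\Delta_*}{dm}=\frac{\Delta_*}{I}\left(\frac{\nu_a}{E_a^2}-\frac{\nu_b}{E_b^2}\right). \tag{6}$$

The critical modes are those whose Haldane mass lies in

$$S_\tau=\{m:\ \Delta_-(m)\le\Delta_*(m)\le\Delta_+(m)\}$$

and whose coupling is $\Delta_*(m)$.

**Theorem 2.** *The set $S_\tau$ is a finite union of closed intervals. In each sector the critical time is a strictly increasing function of $m\in S_\tau$. Hence the windows correspond one-to-one to the components of $S_\tau$. All their edges come from the lines $\Gamma$–$\mathrm K$–$\mathrm M$.*

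*Proof.* The differences $\Delta_*-\Delta_\pm$ are analytic in the parameters of Eq. (2) and positive at the Dirac points. They thus have finitely many zeros, and every end point of $S_\tau$ is one of them.

Along $\Delta=\Delta_*(m)$, Eq. (6) gives

$$\frac12\frac{de^2}{dm}=\frac{\Delta_*}{I}\left[\nu_a\cos^2s_a-\nu_b\cos^2s_b-I\tan s_b\right].$$

We have $\tan s_a\tan s_b=ab/\Delta_*^2>1$. Together with $I>\omega_a+\omega_b$, this gives

$$I\tan s_b>\cos^2s_a+\sin^2s_b .$$

Also $-\nu_b\cos^2s_b\le\sin^2s_b$. For $s_b\ge\pi/4$ this follows from $|\nu_b|\le1$, and otherwise from $\nu_b>0$. The bracket is therefore negative, so $e$ decreases strictly with $m$. ∎

### C. The crossovers

Let $\tau_\Gamma$ and $\tau_{\mathrm M}$ be the values of $\tau_*$ at the two TRIM points. They are positive exactly when $M_i|M_f|>9$ and $M_i|M_f|>1$, respectively. The TRIM rule predicts no window for $\tau<\tau_\Gamma$, one for $\tau_\Gamma<\tau<\tau_{\mathrm M}$, and two for $\tau>\tau_{\mathrm M}$.

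Let $\tau_s(m)$ be the value of $\tau_*$ on the edge $\Delta=\Delta_-(m)$. It satisfies $\tau_s(0)=\tau_{\mathrm M}$ and diverges at $\pm m_K$. We call the components of

$$\{m:\tau_s(m)<\tau\}=\{m:\Delta_*(m)<\Delta_-(m)\}$$

*gaps*. Their end points lie in $S_\tau$, so $k\ge1$ gaps always force at least $k+1$ windows.

**Theorem 3.** *Suppose $R_0=\min(M_i,|M_f|)\ge8|t_2\sin\phi|$. For $\tau<\tau_\Gamma$ there is no window. For $\tau\ge\tau_\Gamma$ the number of windows is one more than the number of gaps. The first two crossovers are therefore*

$$\tau_c^1=\tau_\Gamma,\qquad \tau_c^2=\min_m\tau_s(m)\le\tau_{\mathrm M}. \tag{7}$$

*Proof.* Equation (6) and Theorem 1 give

$$\left|\frac{d\ln\Delta_*}{dm}\right|<\frac{\omega_a/a+\omega_b/b}{\omega_a+\omega_b}\le\frac1{R_0-|m|}.$$

With $y=\tan(\alpha/2)\le\sqrt3$, Eqs. (2) and (3) give

$$\left|\frac{d\ln\Delta_+}{dm}\right|^{-1}+|m|=\mu\left[y+\frac{8y}{(1+y^2)^2}\right]<4\mu\le R_0 .$$

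Here we used that the fraction is at most $3\sqrt3/2$ for all $y$, and at most $2$ for $y\ge1$.

It follows that $\Delta_*/\Delta_+$ increases strictly with $|m|$. The set $\{\Delta_*\le\Delta_+\}$ is thus empty for $\tau<\tau_\Gamma$, and is a closed interval otherwise. Since $\Delta_-<\Delta_+$ away from the Dirac points, the closures of the gaps lie in its interior. Removing the gaps leaves $S_\tau$. ∎

It remains to study $\tau_s$. Wherever it is positive, Eq. (5) gives

$$\frac{d\ln\tau_s}{dm}=\frac{2I}{J}\left[\frac{d\ln\Delta_*}{dm}-\frac{d\ln\Delta_-}{dm}\right]_{\tau=\tau_s(m)} . \tag{8}$$

Under the hypothesis of Theorem 3, the TRIM rule holds if $\tau_s$ increases strictly with $|m|$.

**Theorem 4.**

*(a) If $M_i=-M_f=R\ge2$ and $|t_2\sin\phi|\le1/8$, the TRIM rule holds for all $\tau$.*

*(b) For almost every pair $(M_i,M_f)$ with $M_i|M_f|>1$, one has $\min\tau_s<\tau_{\mathrm M}$ for every admissible $\mu>0$. Also $\min\tau_s\to\tau_{\mathrm M}$ as $\mu\to0$. Thus re-entrance sets in before $\tau_{\mathrm M}$, at a rate that depends on the flux.*

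*(c) If $M_i=-M_f=1.02$ and $3\sqrt3\,|t_2\sin\phi|=1$, then $\tau_{\mathrm M}>0$ and there are at least three windows for every $0<\tau<\tau_{\mathrm M}$.*

*Proof.* (a) The function $\tau_s$ is even, so take $m>0$. For symmetric ramps, Appendix B proves

$$\left|\frac{d\ln\Delta_*}{dm}\right|\le\frac{2m}{I}\left[\frac{\lambda}{\Delta E_a}+\frac{2\Delta(R+\Delta)}{E_a^2E_b^2}\right]. \tag{9}$$

Put $W=ab+\Delta^2$. Then $E_a^2E_b^2=W^2+4m^2\Delta^2$ and $\omega_a+\omega_b=2R\Delta W/(E_a^2E_b^2)$. By Theorem 1, the right side of Eq. (9) is less than

$$\frac m{\Delta^2}\left[\frac{E_aE_b}{W}\,\frac{E_b}{R}+\frac{2\Delta^2}{W}\,\frac{R+\Delta}{R}\right].$$

On the lower edge we have $\Delta\le1$, $m<0.65$ and $ab>3.57$. Hence $E_aE_b/W<1.06$, $E_b/R<1.12$ and $\Delta^2/W<1/4.57$. The bracket is below $1.85$, whereas $1/(8\mu^2)\ge2$. Equations (3) and (8) show that $\tau_s$ is strictly increasing, and Theorem 3 applies.

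(b) Since $\Delta_-'(0)=0$, the slope $\tau_s'(0)$ is a positive multiple of

$$\Xi=\frac{\nu_a}{E_a^2}-\frac{\nu_b}{E_b^2},$$

evaluated at $\Delta=1$, $a=M_i$, $b=|M_f|$ and $\tau=\tau_{\mathrm M}$. This function does not involve $\mu$, and it is analytic on the connected domain $ab>1$.

As $ab\downarrow1$, we have $\tau_{\mathrm M}\to0$ and hence $\nu_a,\nu_b\to1$. So $\Xi$ has a nonzero limit when $a\ne b$, and its zero set has measure zero. Outside that set, $m=0$ is not a minimum of $\tau_s$.

Finally, $\Delta_-\le1$ implies $\tau_s(m)\ge\tau_*(1,M_i+m,|M_f|-m)$. The right side tends to $\tau_{\mathrm M}$ uniformly as $\mu\to0$.

(c) We have $\tau_{\mathrm M}>0$ because $1.02^2>1$. At $\beta=\pi/6$,

$$\Delta_-^2+m^2=4-2\sqrt3+\tfrac4{27}\left(1+\tfrac{\sqrt3}2\right)^2>1.05>1.02^2 .$$

So $\Delta_-^2>ab$ and $\tau_s=0$ there, for both signs of $m$. For $\tau<\tau_{\mathrm M}$ these two points lie in different gaps, separated by $m=0$. ∎

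## IV. Limiting situations

### A. Long ramps

In an infinite sweep $p$ does not depend on $m$. A long finite sweep retains small oscillations in $m$, which compete with the curvature of the edge $\Delta_-$. The outcome is controlled by

$$G=\frac{64(t_2\sin\phi)^2}{\pi R}=\frac{16\mu^2}{\pi R}.$$

**Theorem 5.** *Let $M_i=-M_f=R\to\infty$ with $G>0$ fixed.*

*(a) If $G<1$, the TRIM rule holds for all sufficiently large $R$.*

*(b) If $G>1$, there are arbitrarily large $R$ for which some $\tau<\tau_{\mathrm M}$ gives at least $\max(3,\,2\sqrt G/\pi)$ windows.*

*Proof.* Since $\mu=O(\sqrt R)$, Theorem 3 applies for large $R$. Appendix B shows that, uniformly along the lower edge at $\tau=\tau_s$,

$$\lambda\to\frac{2\ln2}{\pi},\qquad I,J\to2\ln2 . \tag{10}$$

In particular $\tau_{\mathrm M}\to(\ln2)/\pi$.

(a) The right side of Eq. (9) is at most $(1+o(1))\,2m/(\pi R\Delta)$. The lower bound in Eq. (3) equals $2m/(\pi GR\Delta^2)$, which is larger because $G<1$ and $\Delta\le1$. So $\tau_s$ increases strictly with $|m|$.

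(b) Put $m=\xi/(2\tau_{\mathrm M}R)$ with $\xi$ in a fixed bounded interval. Appendix B gives a continuous phase $\Phi(R)\to\infty$ such that

$$\nu_a=\cos(\Phi+\xi)+o(1),\qquad \nu_b=\cos(\Phi-\xi)+o(1), \tag{11}$$

uniformly in $\xi$. Equations (3), (6) and (10) then yield

$$\frac{d\ln\Delta_*}{dm}=-\frac{\sin\Phi\sin\xi+o(1)}{R^2\ln2},\qquad
\frac{d\ln\Delta_-}{dm}=-\frac{\xi+o(1)}{GR^2\ln2}.$$

Integrating Eq. (8), we obtain

$$\ln\frac{\tau_s}{\tau_{\mathrm M}}=\frac{\pi}{G(\ln2)^2R^3}\left[\frac{\xi^2}2-G\sin\Phi\,(1-\cos\xi)+o(1)\right]. \tag{12}$$

Choose $R\to\infty$ along values with $\sin\Phi=1$. The bracket tends to $U(\xi)=\xi^2/2-G(1-\cos\xi)$. This function is nonnegative at every multiple of $2\pi$. It is negative for small $\xi\ne0$, and at the odd multiples of $\pi$ with $|\xi|<2\sqrt G$.

Take the value of $\tau$ that corresponds in Eq. (12) to a fixed negative level close to zero. For large $R$ the chosen negative points lie in gaps, and the multiples of $2\pi$ separate them. There are thus at least $\max(2,\,2\sqrt G/\pi-1)$ gaps. ∎

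Since $G$ is arbitrary, no finite list of regimes describes the ramped Haldane model.

### B. Vanishing Haldane mass

For $\mu=0$ the zeros in Eq. (4) depend only on $\Delta$ and lie on a curve, as found in Ref. [12]. Theorem 1 shows that each sector then has exactly one critical time for $\tau\ge\tau_\Gamma$, and none otherwise.

For $\mu>0$, the Jacobian of $(\Delta,m)\mapsto(p,e)$ at a critical mode is $\partial_\Delta p$ times the derivative of $e$ along $p=1/2$. Both factors are nonzero, by Theorem 1 and the proof of Theorem 2. The FZs therefore fill an open area around every critical time with $\Delta_-<\Delta_*<\Delta_+$.

## V. Experimental connections

The Haldane model has been realized in a shaken optical lattice [18], and momentum-resolved tomography gives access to $p$ [2]. Theorem 1 predicts that the contour $p=1/2$ passes each momentum at most once as $\tau$ increases. Theorem 2 reduces the location of all window edges to measurements on the high-symmetry lines.

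The simplest test of the departure from the TRIM rule is the flux dependence of the second crossover for an asymmetric ramp. The example in Theorem 4(c) needs only $|t_2\sin\phi|\approx0.19\,t_1$. The windows constructed in Theorem 5 occupy a relative range of $\tau$ of order $R^{-3}$ and would be much harder to resolve.

## VI. Conclusion

Monotonicity of the finite-time LZ probability above $1/2$ reduces the DQPTs of the ramped Haldane model to a one-dimensional problem in the Haldane mass. The three regimes of Ref. [12] are thereby proved in an explicit range and, for long symmetric ramps, up to a sharp threshold. In general the second crossover is given by Eq. (7), it depends on the flux, and arbitrarily many windows can follow it.

We do not claim that the constants in Theorems 3 and 4(a) are optimal. Outside those ranges Theorem 2 still gives an exact criterion, but we have no closed form for the boundary of the TRIM rule at finite $R$.

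## Appendix A: Proof of Theorem 1

### 1. The sweep as a spherical curve

After conjugating by $\sigma_x$, the mass runs from $-a$ to $b$. Let $v$ be $\sqrt{2\tau}$ times the mass, and put $\delta=\sqrt\lambda$ and $\varepsilon=\sqrt{v^2+\delta^2}$. Bloch vectors precess as $\dot{\mathbf S}=(\delta,0,v)\times\mathbf S$, where a dot means $d/dv$.

Let $O(v)$ be the propagator with $O(0)=1$. Write $v=\delta\tan s$ and define

$$\mathbf r=O^{-1}(\cos s,0,\sin s),\quad \mathbf T=O^{-1}(-\sin s,0,\cos s),\quad \mathbf N=O^{-1}(0,1,0).$$

These vectors are orthonormal, with $\mathbf r\times\mathbf T=-\mathbf N$. For a fixed unit vector $\mathbf c$, put

$$g=\mathbf c\cdot\mathbf r,\qquad u=\mathbf c\cdot\mathbf T,\qquad O\mathbf c=(X,-\nu,Z).$$

Then $\nu=-\mathbf c\cdot\mathbf N$, $g^2+u^2+\nu^2=1$ and $Z=u\cos s+g\sin s$. The precession equation reads

$$\dot X=v\nu,\qquad \dot\nu=\delta Z-vX=\varepsilon u,\qquad \dot Z=-\delta\nu,\qquad \frac{d(\varepsilon g)}{dv}=Z. \tag{A1}$$

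With primes denoting $d/ds$, it becomes

$$g'=u,\qquad u'=-g-\kappa\nu,\qquad \nu'=\kappa u,\qquad \kappa=\lambda\sec^3s=\varepsilon^3/\delta. \tag{A2}$$

Thus $\mathbf r(s)$ is a unit-speed curve on the sphere with geodesic curvature $\kappa$. Equation (A2) is invariant under $(s,u)\to(-s,-u)$. So $\mathbf r(-s)$ is the mirror image of $\mathbf r(s)$ in the plane normal to $\mathbf T(0)$, and it suffices to treat $s\ge0$.

Put $\mathbf A=\mathbf r(-s_a)$ and $\mathbf B=\mathbf r(s_b)$. Then $p=(1-\mathbf A\cdot\mathbf B)/2$. Hence $D$ is the spherical distance from $\mathbf A$ to $\mathbf B$, and $D<s_a+s_b<\pi$.

Unless another choice is stated, take $\mathbf c=\mathbf A\times\mathbf B/\sin D$. Then $g$ vanishes at both ends.

Adding curvature $d\kappa$ on an element $ds$ rotates the rest of the curve about $-\mathbf r(s)$ through the angle $d\kappa\,ds$. This changes $D$ by $-g\,d\kappa\,ds$. Extending either end changes $D$ at the rate $\nu$. Hence $\nu_a=\nu(-s_a)$ and $\nu_b=\nu(s_b)$, both of modulus at most one, and

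$$J=2\int_{-s_a}^{s_b}\kappa g\,ds,\qquad I=J+\nu_a\omega_a+\nu_b\omega_b . \tag{A3}$$

Define

$$\eta=1-\nu\ge0,\qquad q=\kappa g\cos^2s-\eta\cos2s,\qquad Q=\int_{-s_a}^{s_b}q\,ds .$$

Equation (A2) gives $[(\eta+\kappa g)\sin s\cos s]'=2\kappa g-q$. Therefore

$$J=Q+\eta_a\omega_a+\eta_b\omega_b,\qquad I=Q+\omega_a+\omega_b .$$

We assume $D\ge\pi/2$ and prove $Q>0$.

### 2. Nested circles

Put $\varrho=\operatorname{arccot}\kappa$. The centre of curvature $\mathbf r\cos\varrho+\mathbf N\sin\varrho$ moves with speed $|\varrho'|$, and $\varrho$ decreases with $|s|$. The whole curve thus lies within distance $\varrho(0)$ of the centre at $s=0$. So $D\le2\operatorname{arccot}\lambda$, which gives $\lambda\le1$.

For any $\mathbf c$ and $0\le s_0<s_1$, integrating $g'=\nu'/\kappa$ by parts gives

$$\kappa(s_0)\,[g(s_1)-g(s_0)]=\bar\nu-\nu(s_0). \tag{A4}$$

Here $\bar\nu\in[-1,1]$ is an average of $\nu$ over $[s_0,s_1]$. Its weights are $\kappa(s_0)\,d(-1/\kappa)$, together with an atom $\kappa(s_0)/\kappa(s_1)$ at $s_1$. When $g$ vanishes at both ends, Eq. (A4) implies

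$$-\eta\le\kappa g\le1+\nu \tag{A5}$$

along the entire curve.

### 3. Two sign properties

Let $s_*=\arctan\sqrt2$, so that $s_*-\pi/4<0.17$.

**Lemma 1.** *If $\lambda\le1$, $0\le s_0\le s_*$ and $s>s_0$, then $\mathbf r(s)\cdot\mathbf N(s_0)>0$ and $\mathbf r(s)\cdot\mathbf T(s_0)>0$.*

*Proof.* For $\mathbf c=\mathbf N(s_0)$, Eq. (A4) gives $\kappa(s_0)g(s)=1+\bar\nu$. This is positive, since Eq. (A2) does not allow $\nu\equiv-1$ on an interval.

Now take $\mathbf c=\mathbf T(s_0)$. Let $v_0$ and $\varepsilon_0$ be the values at $s_0$, so that $\varepsilon_0\le\sqrt3$ and $\varepsilon_0^2\le1+v_0^2$. Put $h=v-v_0$ and $Y=\varepsilon g/\delta$.

At $h=0$ we have $Y=\nu=0$ and $\dot Y=1/\varepsilon_0$. Also $\ddot Y=-\nu$ and $|\dot\nu|\le\varepsilon_0+h$. Hence

$$Y\ge\frac h{\varepsilon_0}-\frac{\varepsilon_0h^3}6-\frac{h^4}{24}>0\qquad(0<h\le5/4).$$

The quantity $k=\kappa g-\nu$ starts at zero and satisfies $\dot k=3vY$. At the first later zero of $g$, if there is one, we would therefore have

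$$k\ge3v_0\left(\frac{0.781}{\varepsilon_0}-0.102\,\varepsilon_0-0.026\right)+3\left(\frac{0.651}{\varepsilon_0}-0.102\,\varepsilon_0-0.027\right).$$

The two brackets exceed $0.248$ and $0.172$. For $v_0\ge0.7$ this gives $k>1$. For $v_0\le0.7$ we have $\varepsilon_0<1.23$, so the second bracket exceeds $0.37$ and again $k>1$. But $k=-\nu\le1$ at a zero of $g$. So there is no later zero. ∎

**Lemma 2.** *If $\lambda\le1$ and $0\le s_0\le\pi/4$, then for all $s$*

$$\mathbf T(s_0)\cdot\mathbf r(0)\le0\le\mathbf N(s_0)\cdot\mathbf r(0)<\mathbf r(s)\cdot\mathbf r(0).$$

*Proof.* Take $\mathbf c=\mathbf r(0)$ and put $\rho=-\nu$. At $v=0$ we have $X=1$ and $\rho=Z=0$, and $g$ is even. Let $v_1=\sqrt{2-\lambda}\ge\delta$.

As long as $\rho\ge0$, Eq. (A1) gives successively

$$Z\ge0,\qquad \rho\le v^2/2,\qquad Z\le\delta v^3/6,\qquad X\ge1-v^4/8 .$$

Thus $\dot\rho\ge v(1-v^4/8-\lambda v^2/6)>0$ for $0<v\le v_1$. The function $\rho$ therefore increases on all of $[0,v_1]$. On that interval $u\le0$ and $g\ge\delta/\varepsilon\ge\delta/\sqrt2$.

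The point $s_0$ has $v\le\delta$, so $\rho_0=\rho(s_0)$ satisfies $0\le\rho_0\le\delta^2/2$. Applying Eq. (A4) at $v_1$, where $\kappa=2\sqrt2/\delta$, shows that everywhere

$$g\ge\frac\delta{\sqrt2}-\frac{(1-\rho_0)\delta}{2\sqrt2}=\frac{\delta(1+\rho_0)}{2\sqrt2}.$$

This exceeds $\rho_0$, because $\delta(2\sqrt2-\delta)<2$. ∎

### 4. The central part has $g>0$

Expand $\mathbf A$ and $\mathbf B$ in the frame at $s=0$. Then $g(0)\sin D=A_NB_T-A_TB_N$. This is positive by Lemma 1 and its mirror image.

Suppose $g(s_0)=0$ and $u(s_0)\le0$, with $0<s_0\le s_*$ and $s_0<s_b$. The condition $\mathbf c\cdot\mathbf B=0$ reads

$$u\,\mathbf B\cdot\mathbf T=\nu\,\mathbf B\cdot\mathbf N\quad\text{at }s_0 .$$

Since $u^2+\nu^2=1$ there, Lemma 1 forces

$$u(s_0)<0,\qquad \nu(s_0)<0. \tag{A6}$$

Now let $s_0$ be the first positive zero of $g$, so $u(s_0)\le0$. Suppose that $s_0\le\pi/4$ and $\nu(s_0)\le0$. At $s_0$ put $\mathbf f=\mathbf c\times\mathbf r=\nu\mathbf T+u\mathbf N$.

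By Lemma 1, $\mathbf B=\mathbf r\cos d-\mathbf f\sin d$ with $0\le d<\pi/2$. Rotating back about $\mathbf c$ gives

$$\mathbf A=\mathbf r\cos(d+D)-\mathbf f\sin(d+D).$$

If $d+D>\pi$, the curve would have length at least $(2\pi-d-D)+d>\pi$, which is impossible. So $\pi/2\le d+D\le\pi$.

Using $\mathbf r(s_0)\cdot\mathbf r(0)>0$ and the first two inequalities of Lemma 2, we obtain

$$\mathbf A\cdot\mathbf r(0)\le\mathbf N(s_0)\cdot\mathbf r(0).$$

This contradicts the last inequality of Lemma 2.

Together with Eq. (A6), this proves that $g>0$ at all interior points with $|s|\le\pi/4$. It also proves that $\nu_b>0$ when $s_b\le\pi/4$.

### 5. Where $g<0$, one has $q\ge0$

For $s\ge s_*$, Eq. (A5) gives $q\ge\eta(1-3\cos^2s)\ge0$.

The remaining case is a negative stretch beginning at some $s_0\in(\pi/4,s_*)$. Equation (A6) holds at $s_0$. Up to $s_*$ we have $|g|\le s-\pi/4<0.17$ and $\kappa\le3\sqrt3$.

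The function $\nu$ decreases until $u$ first vanishes, and at that point $\nu=-\sqrt{1-g^2}<-0.98$. Before $s_*$ it can then rise by at most $3\sqrt3\times0.17<0.89$. Thus $\eta\ge1$ on this stretch, and

$$q=\frac{\lambda g}{\cos s}+\eta\sin\left(2s-\frac\pi2\right)\ge(1.9-\sqrt3)\left(s-\frac\pi4\right)\ge0 .$$

### 6. Each arc with $g>0$ contributes positively

Put

$$\zeta=u+g\tan s,\qquad P=2g\zeta\cos^2s+g^2\tan s,\qquad \theta=\frac{\kappa g}{1+\nu}.$$

Equation (A2) gives

$$P'=\zeta^2+(1-\nu^2)\cos2s-2\kappa\nu g\cos^2s .$$

Using $\nu'=\kappa u$ and $1-\nu^2=g^2+u^2$, we obtain

$$q+\left(\frac P{1+\nu}\right)'=\frac{(1-\theta)\zeta^2+\theta\left(\zeta^2\sin^2s-\zeta g\tan s+g^2\sec^2s\right)}{1+\nu}. \tag{A7}$$

By Eq. (A5), $0<\theta\le1$ wherever $g>0$. The last bracket has the form $x^2-xy+y^2$ with $y=g\sec s\ne0$. So the right side of Eq. (A7) is positive.

The quantity $P/(1+\nu)$ tends to zero at both ends of the arc. This is immediate if $\nu>-1$ at that end. If $\nu=-1$, it follows from $g/(1+\nu)\le1/\kappa$ and $g,\zeta\to0$. Hence $\int q\,ds>0$ over the arc.

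The analytic function $g$ has finitely many zeros on $[-s_a,s_b]$, and $g(0)>0$. Steps 5 and 6 therefore give $Q>0$, which completes the proof of Theorem 1. ∎

## Appendix B: Symmetric and long ramps

**Proof of Eq. (9).** Here $a=R+m$ and $b=R-m$, with $m>0$. Let $\mathcal R$ be the mirror reflection of Appendix A, so that $\cos D=\mathbf r(s_b)\cdot\mathcal R\mathbf r(s_a)$. At $D=\pi/2$,

$$\nu_b=-\mathbf T(s_b)\cdot\mathcal R\mathbf r(s_a),\qquad \nu_a=-\mathbf T(s_a)\cdot\mathcal R\mathbf r(s_b).$$

Since $|\mathbf r'|=1$ and $|\mathbf T'|\le\kappa+1$,

$$|\nu_a-\nu_b|\le\int_{s_b}^{s_a}(\kappa+2)\,ds\le\frac{2m\lambda E_a}{\Delta^2}+\frac{4m\Delta}{E_b^2}.$$

Also $E_b^{-2}-E_a^{-2}=4Rm/(E_a^2E_b^2)$. Substituting both relations in Eq. (6) gives Eq. (9).

**Proof of Eq. (10).** The full curve has length $\pi$. The distance $D_\infty$ between its limiting end points is given by the LZ formula [19],

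$$\sin^2(D_\infty/2)=e^{-\pi\lambda/2}.$$

The triangle inequality gives $|D-D_\infty|\le\pi-s_a-s_b$. Thus $D=\pi/2$ forces $\lambda\to(2\ln2)/\pi$ as $s_a,s_b\to\pi/2$.

In this limit $\mathbf A$, $\mathbf B$ and $\mathbf c$ converge, locally uniformly in $\lambda>0$. By Eq. (A5), $|\kappa g|\le2$, so the integral for $J$ in Eq. (A3) also converges locally uniformly. Since $J=-2\lambda\,\partial_\lambda D$, its limit is $-2\lambda D_\infty'(\lambda)$. At the critical $\lambda$ this equals $2\ln2$. Finally $I-J\to0$ by Eq. (A3).

**Proof of Eq. (11).** First consider the point $\mathrm M$ at $\tau=\tau_{\mathrm M}$, where $g$ is even. On $[0,s_b]$ we have $|g|\le\sin(s_b-s)<1$. We may therefore write

$$(\nu,-u)=\sqrt{1-g^2}\,(\cos\chi,\sin\chi)$$

with $\chi$ continuous in $s$ and $R$. Since $u(0)=0$, the value $\chi(0)$ is a multiple of $\pi$ independent of $R$. Define $\Phi=\chi(s_b)$.

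Equation (A2) gives

$$\chi'=\kappa+\frac{g\nu}{1-g^2}\ge\kappa-\tan(s_b-s).$$

Hence $\Phi-\chi(0)\ge\tau_{\mathrm M}R^2-\frac12\ln(1+R^2)$, which tends to infinity.

Now move along the lower edge to $m=\xi/(2\tau_{\mathrm M}R)$, with $\tau=\tau_s(m)$. Equations (3), (6), (8) and (10) show that $\Delta$ and $\tau$ change by $O(R^{-3})$. The propagator over $|v|=O(R)$ then changes by $O(R^{-2})$. The vectors $\mathbf A$, $\mathbf B$ and $\mathbf c$ change by $o(1)$.

The values of $|v|$ at the two ends shift by $\pm\sqrt{2\tau_{\mathrm M}}\,m+O(R^{-2})$. Over these shifts, Eq. (A2) rotates $(\nu,u)$, up to an error $o(1)$, through the angles

$$\int\varepsilon\,dv=\pm\xi+o(1).$$

This proves Eq. (11).
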